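# Exact bounds on the critical response of a driven-dissipative quantum gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a phase transition in a finite system, fluctuations are comparable with the order parameter, so linearised theories lose their justification where the response is greatest. A recent experiment on a photon condensate found that critical slowing and pump susceptibility share a peak of height $n_c/2$ at a population $n_c$, and explained this with such a theory. Here we analyse the photon-carrier master equation without approximation. We prove that its probability current circulates in one direction only, and that the condensate population lies between two explicit, optimal curves for every pump rate, system size and reservoir lifetime. The peak gain exceeds $0.40\,n_c$ however slow the reservoir. For a fast reservoir, slowing and gain agree within explicit error bounds, but peak at $1.23\,n_c$ with height $0.489\,n_c$. For a very slow reservoir, the gain peaks at $n_c/2$, but the slowing factor there is at least twice as large. Giant response is therefore generic, while its equality with critical slowing depends on the reservoir.

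---

Continuous phase transitions tie together large fluctuations, slow relaxation and strong response [1]. In equilibrium, this connection rests on the Gibbs distribution and detailed balance. A system maintained by pumping and loss generally has neither, and its steady state is rarely known. The usual remedy is to linearise about a mean-field solution, a step that is uncontrolled at the critical point of a finite system.

Photon Bose-Einstein condensates [2,3] make this problem concrete. Fluctuation-dissipation and regression relations have been tested in dye microcavities [4,5]. In a semiconductor microcavity, Schofield *et al.* [6] recently measured the slowing factor $F_s$ of intensity fluctuations and the susceptibility $\chi$ to pump modulation. Their linearised Langevin model gives both a maximum of $n_c/2$ at the population $n_c=\sqrt{\gamma_T/\beta}$, where $\beta$ is the spontaneous-emission factor and $\gamma_T$ the thermalisation parameter.

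The nonlinear theory is a birth-death process for photons and carriers, studied numerically by Rice and Carmichael [7]. Chains of this kind can be derived from a quantum master equation [8]. A closed solution is known when the carriers are eliminated [9–11], which conventionally requires them to decay faster than the photons. In the device of Ref. [6], they decay 3.5 times more slowly. To our knowledge, this regime has been treated only by linearisation, approximate reductions and simulation [12–14]. General fluctuation-response inequalities [15] limit the response from above, and so cannot guarantee that it is large.

Here we show that the critical response can be bounded exactly, at finite size and with the carriers retained. The key is a maximum principle for the stationary probability current. It proves that the giant gain exists for every reservoir lifetime, and it controls the error in the fluctuation-response correspondence. It also shows that the two reported relations, $F_s=\chi$ and $\chi_c=n_c/2$, become exact in opposite limits.

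We consider $n$ condensate photons and $N$ carriers, with the transitions

$$
\begin{array}{lll}
\text{pumping} & (n,N)\to(n,N+1) & \text{at rate } P,\\
\text{recombination} & (n,N)\to(n,N-1) & \text{at rate } AN,\\
\text{emission} & (n,N)\to(n+1,N-1) & \text{at rate } BN(n+1),\\
\text{absorption} & (n,N)\to(n-1,N+1) & \text{at rate } \alpha n,\\
\text{cavity loss} & (n,N)\to(n-1,N) & \text{at rate } \kappa n.
\end{array}\tag{1}
$$

Here $B=\beta A$ and $\gamma_T=1+\alpha/\kappa$. Linearising the mean-field equations of this process reproduces the lifetime and susceptibility formulas of Ref. [6] for $\bar n\gg1$. We write

$$
\Gamma=\kappa+\alpha,\qquad \lambda=P/\kappa,\qquad s=n_c^2,\qquad \eta=\Gamma/A .
$$

Threshold is at $P_{th}=\Gamma/\beta$, or $\lambda=s$, and $\eta$ is the reservoir lifetime in units of the total photon lifetime. The steady-state photon distribution is $p_n$, with mean $\bar n$ and Mandel parameter $Q=\mathrm{Var}(n)/\bar n-1$.

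We characterise the driven and spontaneous dynamics by

$$
\chi_\delta=\frac{1}{2\delta}\ln\frac{\bar n(Pe^{\delta})}{\bar n(Pe^{-\delta})},
\qquad
F_s=-\Gamma\,\frac{g^{(2)}(0)-1}{\dot g^{(2)}(0^+)} .\tag{2}
$$

The first is the quasi-static gain for a modulation depth $\delta$, that is, the average of $\chi=d\ln\bar n/d\ln P$ over the swing. The second is $\Gamma$ times the initial decay time of the bunching. For exponential bunching, as fitted in Ref. [6], it is the slowing factor defined there.

Two reference populations organise the results. The rate-equation value $n_+$ and the Scully-Lamb value $n_-$ [9,11] are defined by

$$
\lambda=n_++\frac{s\,n_+}{n_++1},\qquad
n_-=\sum_n n\,q_n,\qquad q_n\propto\frac{\lambda^n}{(s+1)\cdots(s+n)} .\tag{3}
$$

Neither depends on the reservoir lifetime. We denote their logarithmic derivatives with respect to $P$ by $\chi_\pm$.

The true distribution violates the recurrence obeyed by $q_n$, because probability circulates in the $(n,N)$ plane. We prove that this circulation has the same sense everywhere (Methods): excitations tend to enter when the mode is dim and leave when it is bright. As a result,

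$$
\lambda p_n-(s+n+1)p_{n+1}=\Psi_n-\Psi_{n-1},\qquad \Psi_n>0,\qquad \sum_{n\ge0}\frac{\Psi_n}{n+1}\le\eta ,\tag{4}
$$

with $\Psi_{-1}=0$. The total circulation is $\sigma=\sum_n\Psi_n$.

Equation (4) and an entropy inequality give our central result. For all values of the five rates,

$$
n_-<\bar n\le n_+,\qquad \bar n-n_-\le\frac{\eta}{e}.\tag{5}
$$

Neither curve can be improved. At fixed $P$, $\beta$, $\kappa$ and $\alpha$, the population tends to $n_-$ as $A\to\infty$ and to $n_+$ as $A\to0$. The second inequality bounds the error of eliminating the carriers by a number of photons that is independent of both pump rate and system size.

The giant gain follows directly. As $\lambda$ rises from $s-\tfrac32n_c$ to $s+\tfrac52n_c$, the population rises from below $n_c/2$ to above $5n_c/2$. For any $n_c\ge4$, the gain over this swing obeys

$$
\chi_\delta>\frac{\ln5}{4}\,n_c>0.40\,n_c .\tag{6}
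$$

Subdividing the interval shows that arbitrarily small swings reach this gain at some operating point. For large $n_c$, Eq. (5) also keeps the gain over the full swing below $0.47\,n_c$. This holds even for reservoirs so slow that the photon statistics remain thermal above threshold [13].

We next turn to the slowing. It obeys the exact relations

$$
F_s=\frac{\bar n\,Q}{\bar n-1+p_0},\qquad
\chi_--(\bar n-n_-)\;\le\;Q+1\;\le\;\chi_-+\frac{\sigma}{\bar n}.\tag{7}
$$

The first is a short-time sum rule, which gives $F_s\simeq Q$ for $\bar n\gg1$. The second limits how far the fluctuations can depart from the susceptibility $\chi_-$. The circulation always satisfies $\sigma\le s\kappa/A$, which covers the conventional fast reservoir, $\kappa\ll A$. For $\kappa\ge A$, as in the experiment, we obtain

$$
\frac{\sigma}{\bar n}\le\eta\;\frac{1+\gamma_T\,\ell\,(1+\ell/2)/\bar n}{1-\eta(\ell-1)},\qquad \ell=\frac{P}{P_{th}},\tag{8}
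$$

whenever the denominator is positive. The driven response is tied to the same reference curve. Since $0<\ln(\bar n/n_-)\le\eta/(en_-)$,

$$
|\chi_\delta-\chi_{-,\delta}|\le\frac{\eta}{2e\,\delta\,n_-(Pe^{-\delta})},\tag{9}
$$

where $\chi_{-,\delta}$ is the gain of Eq. (2) evaluated with $n_-$.

Equations (7)–(9) establish the correspondence without linearisation. For $\kappa\ge A$ and $\eta\ll n_c$, both $F_s$ and $\chi_\delta$ follow $\chi_-$ across the critical window, for all depths $\eta/n_c^2\ll\delta\ll1/n_c$. The small parameter is thus $\eta/n_c$ and not $\kappa/A$. This ratio also appears in linearised theories [6,13]. Its role agrees with the simulations of Ref. [12], which found fast-reservoir statistics at $\eta/n_c=0.01$ and departures at $\eta/n_c=1$.

The common curve differs from the linearised one. For $\lambda=s+an_c$ and large $n_c$, the distribution $q_n$ becomes Risken's truncated Gaussian [10], giving

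$$
\frac{n_-}{n_c}\to m(a)=a+\frac{\varphi(a)}{\Phi(a)},\qquad
\frac{\chi_-}{n_c}\to\frac1m-m+a,\tag{10}
$$

where $\varphi$ and $\Phi$ are the standard normal density and distribution function. The maximum is $0.489\,n_c$, at $\bar n=1.23\,n_c$. The peak gain is therefore $0.40$ times the population at which it occurs, rather than one half.

The parameters of Ref. [6], $\beta=1.7\times10^{-6}$, $\gamma_T=2.4$ and $\kappa/A=3.5$, give $n_c\approx1190$ and $\eta=8.4$. The model's population then exceeds $n_-$ by at most 3.1 photons at any pump rate, although the rate equations overestimate it by about 240 photons at threshold. For $|a|\le3$, the slowing factor lies within 9 of $\chi_-$. At the peak, near $\bar n=1460$, both $F_s$ and the gain at $\delta=2.5\times10^{-4}$ lie within 2% of 580. These parameters were fitted with the linearised formula, so a quantitative test requires the data to be refitted.

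A slow reservoir behaves differently. As $A\to0$ with $P$, $\beta$, $\kappa$ and $\alpha$ fixed, the photon distribution becomes thermal and

$$
\bar n\to n_+,\qquad \liminf F_s\ge n_++1 .\tag{11}
$$

The limiting susceptibility is $\chi_+\simeq\bar n/(1+\bar n^2/n_c^2)$, which does peak at $n_c/2$. However, $F_s/\chi_+$ is at least $1+\bar n^2/n_c^2$ to leading order, so the correspondence fails by a factor of two or more at that peak. Large slowing itself persists for every reservoir, since Eqs. (5) and (7) give $F_s>0.28\,n_c$ at $a=-1$ for large $n_c$. Table I collects the results.

**Table I. Critical response for large $n_c$.** Entries are in units of $n_c$ and refer to the critical window. In the two limiting columns, $\delta\to0$ is taken last.

| | Linearised [6], $\eta\ll n_c$ | Fast reservoir | Slow reservoir | Any reservoir |
|---|---|---|---|---|
| Population at threshold | 1 | 0.798 | 1 | 0.798 to 1 |
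| Peak gain | 0.5 | 0.489 | 0.5 | $>0.40$ |
| Population at peak gain | 1 | 1.23 | 1 | – |
| $F_s$ at peak gain | 0.5 | 0.489 | $\ge1$ | – |
| Peak $F_s$ | 0.5 | 0.489 | unbounded | $>0.28$ |

We have proved that a pumped condensate described by Eq. (1) has gain and slowing of at least the order of $n_c$ for every reservoir lifetime. The two coincide when the reservoir is fast on the scale of the critical dynamics, and separate when it is very slow. The device of Ref. [6] lies well inside the first regime, which supports the reported correspondence while shifting its predicted peak by 23% in population.

Our results assume one mode, linear gain and Poissonian pumping. They control the initial decay of $g^{(2)}$ and the quasi-static gain over finite swings. We have not bounded the late-time decay or the finite-frequency response, and we have no pointwise upper bound on $\chi$.

## Methods

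**Steady state.** We take $P,A,\beta,\kappa>0$ and $\alpha\ge0$. The total number $M=n+N$ rises at rate $P$ and falls at a rate of at least $\min(A,\kappa)M$. The chain is irreducible, so it has a unique steady state $\pi(n,N)>0$. Balancing the flux between adjacent values of $M$, and of $n$, gives

$$
P\langle 1_{M=k}\rangle=\langle(AN+\kappa n)1_{M=k+1}\rangle,\qquad B\langle N1_{n=k}\rangle=\Gamma p_{k+1}.\tag{12}
$$

By the first relation, $M$ is stochastically smaller than a Poisson variable of mean $P/\min(A,\kappa)$. This makes all sums below absolutely convergent. The second relation gives

$$
\begin{aligned}
B\bar N&=\Gamma(1-p_0), & B\langle N(n+1)\rangle&=\Gamma\bar n,\\
B\langle Nn\rangle&=\Gamma(\bar n-1+p_0), & B\langle Nn(n+1)\rangle&=\Gamma\langle n(n-1)\rangle .
\end{aligned}\tag{13}
$$

Since $P=A\bar N+\kappa\bar n$, it follows that

$$
\lambda=s(1-p_0)+\bar n .\tag{14}
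$$

A detection selects a state with weight $n$ and removes one photon. The photon drift is $BN(n+1)-\Gamma n$, so

$$
\bar n^2\dot g^{(2)}(0^+)=\langle n[BNn-\Gamma(n-1)]\rangle=-B\langle Nn\rangle .
$$

With $g^{(2)}(0)-1=Q/\bar n$ and Eq. (13), this proves the first part of Eq. (7).

**Upper bound on the population.** We use an entropy inequality of Donsker-Varadhan type [16]. Let $w_{ij}$ be the rate from state $i$ to state $j$, and set $f=\pi/\rho$ with $\rho=\bar N^N(1-p_0)^n/N!$. Stationarity gives $\sum_{ij}\pi_iw_{ij}\ln(f_j/f_i)=0$. Since $\ln y\le y-1$,

$$
0\le\sum_j\pi_j\sum_i\left(\frac{\rho_iw_{ij}}{\rho_j}-w_{ji}\right).
$$

Using $1-p_0=B\bar N/\Gamma$, the inner sum at $j=(n,N)$ equals

$$
P\left(\frac{N}{\bar N}-1\right)+A(\bar N-N)-\frac{\kappa B}{\Gamma}N(n+1)+\kappa(1-p_0)(n+1).
$$

By Eq. (13), its average is $\kappa[1-(\bar n+1)p_0]$. Hence $p_0\le1/(\bar n+1)$, and Eq. (14) gives $\bar n\le n_+$.

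**One-way circulation.** Define two currents, both zero for negative arguments:

$$
\begin{aligned}
h(n,N)&=P\pi(n,N)-A(N+1)\pi(n,N+1)-\kappa(n+1)\pi(n+1,N),\\
d(n,N)&=(n+1)\left[B(N+1)\pi(n,N+1)-\Gamma\pi(n+1,N)\right].
\end{aligned}
$$

The stationary master equation is

$$
h(n,N-1)-h(n,N)+d(n-1,N)-d(n,N-1)=0 .
$$

A divergence-free planar current has a stream function [17,18], which here is

$$
\psi(n,N)=\sum_{k=0}^{n}h(k,n+N-k).
$$

It vanishes at $n=-1$ by definition and at $N=0$ by Eq. (12). It also tends to zero at infinity, because $|\psi(n,N)|\le P\langle1_{M=n+N}\rangle$. The definition, and the master equation summed over the states $(k,n+N+1-k)$ with $k\le n$, give respectively

$$
h(n,N)=\psi(n,N)-\psi(n-1,N+1),\qquad d(n,N)=\psi(n,N)-\psi(n,N+1).\tag{15}
$$

For $n\ge0$ and $N\ge1$, form the combination

$$
BN(n+1)h(n,N)+ANd(n,N)-\Gamma(n+1)h(n+1,N-1)+\kappa(n+1)d(n+1,N-1)-Pd(n,N-1).
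$$

On substituting the definitions of $h$ and $d$, the terms in $\pi(n,N)$, $\pi(n,N+1)$, $\pi(n+1,N-1)$ and $\pi(n+2,N-1)$ cancel in pairs. What remains is $\kappa BN(n+1)\pi(n+1,N)$. Substituting Eq. (15) instead, and writing $\psi=\psi(n,N)$, we obtain

$$
\begin{aligned}
\kappa BN(n+1)\pi(n+1,N)={}&BN(n+1)\,[\psi-\psi(n-1,N+1)]+AN\,[\psi-\psi(n,N+1)]\\
&+\alpha(n+1)\,[\psi-\psi(n+1,N-1)]+\kappa(n+1)\,[\psi-\psi(n+1,N)]\\
&+P\,[\psi-\psi(n,N-1)].
\end{aligned}\tag{16}
$$

Suppose that $\psi\le0$ at some point with $n\ge0$ and $N\ge1$. By the boundary values and the decay at infinity, $\psi$ then attains its global minimum at such a point. There the right side of Eq. (16) is non-positive and the left side is positive, a contradiction. Thus $\psi>0$ for all $n\ge0$ and $N\ge1$.

Set $\Psi_n=\kappa^{-1}\sum_N\psi(n,N)$. Summing the first of Eqs. (15) over $N$ and using Eq. (12) proves the first two parts of Eq. (4).

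**Sum rules.** Multiply Eq. (16) by $u(n+N)/(n+1)$, for any polynomially bounded $u$, and sum over $n\ge0$ and $N\ge1$. Shifting indices gives

$$
\sum\psi\,c_u=\kappa B\langle N1_{n\ge1}\,u(M-1)\rangle,\tag{17}
$$

where

$$
\begin{aligned}
c_u={}&\left[B+\frac{A}{n+1}+\Gamma1_{n=0}\right]u(M)+\left[\frac{A(N-1)}{n+1}+\kappa1_{n\ge1}\right][u(M)-u(M-1)]\\
&-\frac{P}{n+1}\,[u(M+1)-u(M)].
\end{aligned}
$$

For $u=1$, every term of $c_u$ is non-negative, and the right side of Eq. (17) is at most $\kappa B\bar N\le\kappa\Gamma$. This proves the last part of Eq. (4), and also $\sigma\le\Gamma/B=s\kappa/A$. Summing Eq. (16) with unit weight gives a second rule,

$$
\sum\psi\,[A+\Gamma+B(n+2-N)]=\kappa B\langle Nn\rangle\le\kappa\Gamma\bar n .\tag{18}
$$

**Lower bound on the population.** We compare $p_n$ with $q_n$ by Stein's method for birth-death processes [19]. For $n\ge-1$, let

$$
R(n)=\sum_{j\ge1}\prod_{i=1}^{j}\frac{\lambda}{s+n+i},\qquad T(n)=1-\frac{R(n)}{R(-1)} .
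$$

Then $(s+n)R(n-1)=\lambda[1+R(n)]$ and $R(-1)=\lambda/(sq_0)$. Summing the recurrence $\lambda q_n=(s+n+1)q_{n+1}$ gives $n_-=\lambda-s+sq_0$. Therefore

$$
\lambda T(n)-(s+n)T(n-1)=n_--n,\qquad T(-1)=0,\qquad T(0)=n_-/\lambda .
$$

Averaging over $p_n$, inserting Eq. (4) and summing by parts yields

$$
\bar n-n_-=\sum_{n\ge0}\Psi_n\,[T(n+1)-T(n)].\tag{19}
$$

Each factor $1/(s+n+i)$ is the Laplace transform, in the variable $n+1$, of a positive function. Products and sums preserve this property. Hence $1-T(n)=\int e^{-z(n+1)}\nu(dz)$ for a measure $\nu$ on $z>0$, which has unit mass because $T(-1)=0$. It follows that

$$
0<T(n+1)-T(n)=\int e^{-z(n+1)}(1-e^{-z})\,\nu(dz)\le\min\left\{\frac{1}{e(n+1)},\ \frac{n_-}{\lambda}\right\}.
$$

Equations (4) and (19) now give $0<\bar n-n_-\le\eta/e$, which completes the proof of Eq. (5). They also give

$$
\sigma\ge\lambda(\bar n-n_-)/n_- .\tag{20}
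$$

**Gain and fluctuations.** By Eq. (14), $\bar n>5n_c/2$ at $\lambda=s+\frac52n_c$. The population $n_+$ solves $x-s/(x+1)=\lambda-s$, whose left side is increasing and exceeds $-\frac32n_c$ at $x=n_c/2$. Hence $\bar n\le n_+<n_c/2$ at $\lambda=s-\frac32n_c$. The inequality $\ln(y/x)\le(y-x)/\sqrt{xy}$ for $y>x$ gives

$$
2\delta=\ln\frac{n_c+5/2}{n_c-3/2}\le\frac{4}{n_c}\qquad(n_c\ge4),
$$

which proves Eq. (6).

Multiplying Eq. (4) by $n$, summing, and using Eq. (14) gives

$$
Q+1=\frac{\lambda}{\bar n}-\bar n+\lambda-s+\frac{\sigma}{\bar n}.\tag{21}
$$

Equivalently, $\bar nQ=s[1-(\bar n+1)p_0]+\sigma$, which is positive, so the light is always bunched. The distribution $q_n$ obeys Eq. (21) with $\sigma=0$. Its Fano factor equals $\chi_-$, because it depends on the pump only through $\lambda^n$ and the normalisation. Thus $\chi_-=\lambda/n_--n_-+\lambda-s$. The upper bound in Eq. (7) follows from $\bar n>n_-$, and the lower bound from Eq. (20).

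**Circulation for $\kappa\ge A$.** Let $\mu=P/A$ and $M_0=\lceil\mu\rceil$. In Eq. (17), take $u(M)=\frac12(M-M_0)(M-M_0-1)$ for $M\ge M_0$, and $u=0$ otherwise. With $j=u(M)-u(M-1)=(M-M_0-1)_+$, we have $u(M+1)-u(M)\le j+1$ and $\Gamma u(M)\ge\kappa j$. Hence

$$
c_u\ge\left[\kappa+\frac{A(N-1)-P}{n+1}\right]j-\frac{P}{n+1}\ge\kappa(N-M_0-1)_+-\frac{P}{n+1}.
$$

The last step holds because the bracket is at least $(AM-P)/(n+1)>0$ when $j>0$, and is at least $\kappa$ when $N>M_0$.

Now $M$ is dominated by a Poisson variable $X$ of mean $\mu$, and $u(X)\le(X-\mu)^2/2$. Therefore

$$
\langle Nu(M-1)\rangle\le\langle Xu(X-1)\rangle=\mu\langle u(X)\rangle\le\mu^2/2 .
$$

Equation (17) and the bound $\sum\psi/(n+1)\le\kappa\eta$ then give

$$
B\sum\psi\,(N-M_0-1)_+\le\tfrac12B^2\mu^2+BP\eta=\Gamma^2\ell\,(1+\ell/2).
$$

The bracket in Eq. (18) is at least $A+\Gamma-\Gamma\ell-B(N-M_0-1)_+$. Consequently

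$$
\kappa\sigma\,(A+\Gamma-\Gamma\ell)\le\kappa\Gamma\bar n+\Gamma^2\ell\,(1+\ell/2),
$$

which is Eq. (8).

**Slow reservoir.** Let $A\to0$ and set $\xi=BN$. Since $\langle\xi\rangle\le\Gamma$ and $\bar n\le\lambda$, the laws of $(n,\xi)$ are tight. Take any subsequential limit $\pi_0$.

Apply stationarity to $1_{n\le k}f(\xi)$, with $f$ smooth and compactly supported. The rates are bounded on its support, and each jump changes $f$ by $O(B)$. In the limit, this leaves $\Gamma\pi_0(k+1,d\xi)=\xi\,\pi_0(k,d\xi)$. So $\xi<\Gamma$ almost surely, and given $\xi$ the photon number is geometric with mean $x=\xi/(\Gamma-\xi)$.

Equation (12) gives $P\langle f(BM)\rangle=\langle(\xi/\beta+\kappa n)f(BM-B)\rangle$, and $BM-\xi=Bn\to0$ in probability. Fatou's lemma, applied for every $f\ge0$, yields $\xi/\beta+\kappa x\le P$ almost surely. This is equivalent to $x\le n_+$.

On the other hand, Eqs. (5) and (14) give $p_0\le1/(n_++1)$, while $p_0\to\langle1/(x+1)\rangle$. Together these force $x=n_+$ almost surely. Thus $p_0\to1/(n_++1)$, and Eq. (14) gives $\bar n\to n_+$. Fatou's lemma also gives $\liminf\langle n(n-1)\rangle\ge2n_+^2$. Substitution into the first part of Eq. (7) proves Eq. (11).

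**Constants.** For large $n_c$, $q_n\propto\exp(an/n_c-n^2/2n_c^2)$ and $n_+/n_c\to(a+\sqrt{a^2+4})/2$. The function in Eq. (10) satisfies $m'=1-m(m-a)$, and $\chi_-$ is stationary where $m'=m^2/(1+m^2)$. Normal tables give $a=0.906$ and $m=1.230$, so the peak is $m/(1+m^2)=0.489$.

The gain over the swing in Eq. (6) is asymptotically at most $\frac14\ln(2.851/0.4387)\,n_c=0.468\,n_c$, from the values of $n_+$ and $n_-$ at the two ends. At $a=-1$, the lower bound on the slowing factor is $\chi_--(n_+-n_-)=(0.379-0.093)\,n_c=0.286\,n_c$.
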